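\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Simple groups with few commuting involutions:\\ a classification-free bound and the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skresanov deduced from the classification of finite simple groups that a simple locally finite group in which some involution commutes with at most $n$ involutions is finite of order $n^{O(n^2)}$. We prove his theorem without the classification, and with the quasipolynomial bound $\exp(O(\log^{12} n))$. With the classification, we obtain for large $n$ a bound which is attained infinitely often and is asymptotic to $n^8$. The exponent drops to $4+o(1)$ outside the Suzuki groups and certain unitary groups.
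\end{abstract}

\section*{Introduction}

The approach to the classification of finite simple groups (CFSG) through centralizers of involutions rests on the following result of 1955.
\medskip

\noindent\textbf{The Brauer--Fowler theorem}~\cite{BF}.
\emph{The order of a finite simple group with an involution $t$ is bounded by a function of the order of the centralizer of $t$.}
\medskip

Using CFSG, Hartley~\cite{H} extended it to automorphisms of arbitrary order, and Guralnick and Robinson~\cite{GR1} obtained polynomial bounds. In another direction, Strunkov asked in~\cite[11.96]{Kou} whether it is enough to know the number of \emph{involutions} in the centralizer. Skresanov showed that it is.

\begin{proposition}[{\cite[Theorem~1]{Sk}}, mod CFSG]\label{skr}
A simple locally finite group $G$ in which some involution commutes with at most $n$ involutions is finite, and $|G|$ is bounded by a function of $n$.
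\end{proposition}

The bound recorded in~\cite{Sk} is $C_1n^{C_2n^2}$. Guralnick and Robinson~\cite{GR3} then proved, again by CFSG and with no explicit estimate, that $|x^G\cap C_G(y)|\to\infty$ as $|G|\to\infty$, for any involutions $x,y$ of a finite simple group~$G$. They also gave a related classification-free result, whose hypotheses include a bound on $|C_G(y):O(C_G(y))|$; here $O(H)$ is the largest normal subgroup of odd order in $H$. Elements of odd prime order are considered in~\cite{DES}.

The original theorem of Brauer and Fowler is elementary, so one would like to know whether Proposition~\ref{skr} really needs the classification. Our first result shows that it does not, and improves the bound at the same time.

\begin{theorem}[without CFSG]\label{main}
Let $G$ be a simple locally finite group with an involution which commutes with at most $n$ involutions. Then $G$ is finite and
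\[ |G|\leq \exp\bigl(C(\log 2n)^{12}\bigr), \]
where $C$ is an absolute constant.
\end{theorem}

If the classification is allowed, we can determine the true bound.

\begin{theorem}[mod CFSG]\label{sharp}
Let $G$ and $n$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] If $n$ exceeds an absolute constant, then
\[ |G|\leq (n+1)^3\bigl((n+1)^3+1\bigr)\bigl((n+1)^2-1\bigr), \]
with equality if and only if $n+1$ is a power of $4$ and $G\simeq\mathrm{PSU}_3(n+1)$.
\item[(b)] For every $\varepsilon>0$ we have $|G|\leq C_\varepsilon n^{4+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$, unless $G\simeq\mathrm{Sz}(q)$, or $G\simeq\mathrm{PSU}_m(q)$ with $q$ even and $m\equiv3\pmod 4$.
\end{enumerate}
\end{theorem}

The exponent $4$ in (b) cannot be lowered: for even $q$, an involution of $\mathrm{PSL}_3(q)$ commutes with exactly $2q^2-q-1$ involutions.

The deep results used for Theorem~\ref{main} are the odd order theorem~\cite{FT}, Glauberman's $Z^*$-theorem~\cite{Gl}, and the theorems of Bender~\cite{Be} and Aschbacher~\cite{A} on strongly embedded subgroups. The main task is to find a small nontrivial conjugacy class. We first bound the size of a class of involutions which is closed under products of commuting elements. If all nontrivial classes of $G$ were large, a random walk argument would allow us to construct a subgroup with a closed class violating this bound.

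We do not treat the question on periodic groups raised in~\cite{Sk}. We also do not know how to close the gap between our two theorems.
\medskip

\noindent\textbf{Open problem.}
\emph{Can a polynomial bound in Theorem~\ref{main} be proved without CFSG?}

\section*{Proof of Theorem~\ref{main}}

Until the last paragraph of this section all groups are finite. Put $\ell=\log_2(2n)$. We write $I_H(x)$ for the set of involutions of $H$ commuting with $x$, and $\mu(G)$ for the least size of a conjugacy class of nonidentity elements of $G$.

We use the following facts about involutions $x,y$ without comment. If $|xy|$ is odd, then $x$ and $y$ are conjugate in $\langle x,y\rangle=\langle x,x^y\rangle$. If $|xy|$ is even, then the involution $\zeta(x,y)$ of $\langle xy\rangle$ commutes with $x$ and $y$. In that case $x\zeta(x,y)$ is conjugate in $\langle x,y\rangle$ to $x$ when $4$ divides $|xy|$, and to $y$ otherwise.

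\begin{proposition}[Mann~\cite{M}]
If all abelian normal subgroups of a $2$-group can be generated by $k$ elements, then all its subgroups can be generated by $k^2+k(k+1)/2$ elements.
\end{proposition}

An involution acting on an elementary abelian group of order $2^k$ fixes at least $2^{k/2}$ elements. So if $t\in G$ is an involution with $|I_G(t)|\leq n$, the proposition applies with $k\leq2\ell$ to a Sylow $2$-subgroup containing $t$, and
\begin{equation}\label{rank}
\text{every $2$-subgroup of $G$ is generated by at most $7\ell^2$ elements.}
\end{equation}

\begin{lemma}\label{gen}
Suppose that every $2$-subgroup of $H$ is generated by at most $\rho$ elements, and let $Y$ be a normal set of $m\geq 1$ involutions of $H$. Then $\langle Y\rangle$ is generated by at most $\rho\log_2(2m)$ elements of $Y$.
\end{lemma}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $H$ and $P=\langle Y\cap S\rangle$. By Burnside's basis theorem, $P=\langle u_1,\dots,u_e\rangle$ with $u_i\in Y$ and $e\leq\rho$. Every $2$-subgroup generated by elements of $Y$ is conjugate into $P$.

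Let $P\leq K\leq H$ and $y\in Y\setminus K$, and let $\Delta\subseteq Y^e$ be the $K$-orbit of $(u_1,\dots,u_e)$. We claim that $\Delta\cap\Delta^y=\varnothing$. Otherwise $K\cap K^y$ contains a conjugate of $P$. The involution $y$ normalizes $K\cap K^y$, hence also one of its Sylow $2$-subgroups, and the latter contains a conjugate $P^h$. Then $\langle P^h,y\rangle$ is a $2$-group generated by elements of $Y$, so $y\in P^h\leq K$, a contradiction.

Thus adjoining $y$ to $K$ at least doubles the orbit. Starting from $K=P$, we reach $\langle Y\rangle$ in at most $e\log_2m$ steps.
\end{proof}

Call a set $Y$ of involutions \emph{closed} if it contains the product of any two of its distinct commuting elements. The \emph{commuting graph} on $Y$ has such pairs as its edges. If $Y$ is a closed normal set and this graph is disconnected, then $\langle Y\rangle$ has a strongly embedded subgroup by~\cite{A}. Combined with~\cite{Be}, this gives the following.

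\begin{proposition}[Aschbacher, Bender]\label{AB}
Let $H$ be generated by a closed normal set of involutions whose commuting graph is disconnected. If $H$ contains a Klein four-group, then $H/O(H)$ is isomorphic to $\mathrm{PSL}_2(q)$, $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$ for an even $q\geq4$.
\end{proposition}

\begin{lemma}\label{closed}
Let $Y$ be a closed normal set of involutions of $H$ containing two distinct commuting elements $s,t$. If $|I_H(y)|\leq n$ for all $y\in Y$, then $|Y|\leq2^{100\ell^4}$.
\end{lemma}

\begin{proof}
We may assume that $H=\langle Y\rangle$ and $|Y|>2n^3$. If $x,y\in Y$ and $|xy|$ is even, then $x\zeta(x,y)\in Y$, so $\zeta(x,y)\in Y$, and $x,y$ are at distance at most $2$ in the commuting graph. Hence each $x\in Y$ has a product of odd order greater than~$1$ with all but at most $n^2$ elements of $Y$. In particular, $Y$ is a single conjugacy class of $H$.

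Put $V=\langle s,t\rangle$. We claim that
\begin{equation}\label{four}
|t^K|\leq n^2\quad\text{whenever $V$ normalizes a subgroup $K$ and $V\not\leq K$.}
\end{equation}
Indeed, if $|t^K|>n^2$, then each of $s$ and $st$ has a product of odd order with some element of $t^K$. So $s,t,st$ have the same image in the abelian group $KV/K$, which forces $V\leq K$.

If the graph is disconnected, apply Proposition~\ref{AB}. The center of a Sylow $2$-subgroup of $H$ is elementary abelian of order $q$, so $q\leq n+1$. By~\eqref{four},
\[ |Y|\leq|H:O(H)|\,|t^{O(H)}|\leq(n+1)^8n^2. \]

Now let the graph be connected. As $|Y|>n^3$, some $x\in Y$ is at distance exactly $4$ from $t$. Put $H_0=\langle x,\,Y\cap C_H(t)\rangle$. Every element of $Y\cap C_H(t)$ has a product of odd order with $x$, and is therefore conjugate to $t$ in $H_0$. So $t^{H_0}$ contains all neighbors of each of its elements, whence $t^{H_0}=Y$ and $H_0=H$. By~\eqref{rank} and Lemma~\ref{gen} applied to $C_H(t)$, the group $H$ is generated by $x$ and at most $7\ell^3$ elements of $I_H(t)$. Considering the $C_H(t)$-orbits of these generators, we get
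\[ c:=|C_H(t):Z(H)|\leq n^{7\ell^3+4}. \]

We finish with the counting argument of~\cite{BF}. The group $\overline H=H/Z(H)$ has order $c|Y|$. The set $Y$ maps into it injectively, being closed and without central elements. At least $|Y|^2/2$ ordered pairs from $Y$ have a product of odd order greater than $1$. Hence some $\overline g\in\overline H$ of odd order greater than $1$ is inverted by the images of at least $|Y|/(2c)$ elements of $Y$. These images lie in one nontrivial coset of $C_{\overline H}(\overline g)$. So the preimage $M$ of this centralizer has index at most $2c^2$ in $H$, and after conjugation $t\notin M$. Applying~\eqref{four} to $K=\bigcap_{v\in V}M^v$ gives
\[ |Y|\leq|H:K|\,|t^K|\leq(2c^2)^4n^2\leq2^{100\ell^4}.\qedhere \]
\end{proof}

The next lemma is the key to producing closed sets.

\begin{lemma}\label{walk}
Suppose that $G$ has no elementary abelian subgroup of order $2^r$. Let $K$ be a conjugacy class of involutions, let $z$ be an involution, and write $|K\cap Kz|=\varepsilon|K|$. Then $\varepsilon^5\mu(G)\leq16r^6+2^{r+1}$.
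\end{lemma}

\begin{proof}
Assume $\varepsilon>0$, and put $Z=z^G$, $\mu=\mu(G)$ and $\theta=\varepsilon^2/(2r^2)$. Join $w,w'\in K$ when $ww'\in Z$. By double counting, this undirected graph is regular of valency $\varepsilon|Z|$. Let $w_0,\dots,w_r$ be a uniformly random walk in it, and put $z_i=w_{i-1}w_i$. Then $z_i$ commutes with $w_{i-1}$ and $w_i$. Each $w_i$ is uniformly distributed, and given $w_0,\dots,w_{j-1}$, the element $z_j$ takes any value with probability at most $1/(\varepsilon|Z|)$.

For $u\in Z$, let $R(u)$ be the set of $g\in G$ such that $(ux)^2\in\{g,g^{-1}\}$ for at least $\theta|Z|$ elements $x\in Z$. Then $|R(u)|\leq2/\theta$ and $R(u^h)=R(u)^h$. Consequently a given $g\neq1$ lies in $R(u)$ for at most $2|Z|/(\theta\mu)$ elements $u$. For $i<j$ consider the following events:
\begin{enumerate}
\item[(a)] $z_j$ commutes with $w_i$, but $(z_iz_j)^2\notin R(z_j)$;
\item[(b)] $z_i$ commutes with $w_{j-1}$, but $(z_iz_j)^2\notin R(z_i)$;
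\item[(c)] $R(z_i)\cap R(z_j)$ contains a nonidentity element.
\end{enumerate}
In (a) we have $z_j^{z_i}=z_j^{w_{i-1}}$, so $(z_iz_j)^2$ is determined by $w_{i-1}$ and $z_j$. For fixed $w_{i-1}$ and $z_j$, therefore, at most $\theta|Z|$ values of $z_i$ give (a). The triple $(w_{i-1},z_i,z_j)$ takes any value with probability at most $1/(\varepsilon^2|K||Z|^2)$, so (a) has probability at most $\theta/\varepsilon^2$. Reversing the walk gives the same bound for (b). Event (c) has probability at most $4/(\varepsilon\theta^2\mu)$. Finally, the event
\begin{enumerate}
\item[(d)] some $z_j$ is the product of a subsequence of $z_1,\dots,z_{j-1}$
\end{enumerate}
has probability at most $2^r/(\varepsilon\mu)$.

Suppose that none of these events occurs. We show by induction on $j-i$ that $z_i$ and $z_j$ commute. Both commute with $z_{i+1},\dots,z_{j-1}$, and $w_{j-1}=w_iz_{i+1}\cdots z_{j-1}$. So $z_j$ commutes with $w_i$, and $z_i$ commutes with $w_{j-1}$. Hence $(z_iz_j)^2\in R(z_i)\cap R(z_j)$, and $(z_iz_j)^2=1$. As (d) fails, $\langle z_1,\dots,z_r\rangle$ is elementary abelian of order $2^r$, a contradiction. Therefore
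\[ 1\leq\frac{r^2}{2}\left(\frac{2\theta}{\varepsilon^2}+\frac4{\varepsilon\theta^2\mu}\right)+\frac{2^r}{\varepsilon\mu}
\leq\frac12+\frac{8r^6+2^r}{\varepsilon^5\mu}.\qedhere \]
\end{proof}

\begin{proposition}\label{small}
Let $t\in G$ be an involution with $|I_G(t)|\leq n$. If $t$ commutes with one of its conjugates other than itself, then $\mu(G)\leq2^{4400\ell^5}$.
\end{proposition}

\begin{proof}
Put $k=\lfloor100\ell^4\rfloor+1$ and $T=(4n)^{k+3}\leq2^{208\ell^5}$. Suppose for a contradiction that $\mu=\mu(G)>T^{21}$. By~\eqref{rank}, Lemma~\ref{walk} applies with $r=\lfloor7\ell^2\rfloor+1$. Since $16r^6+2^{r+1}\leq T$, it gives
\begin{equation}\label{rare}
|K\cap Ku|\leq T^{-4}|K|\quad\text{for every class $K$ of involutions and every involution $u$.}
\end{equation}
Let $X=t^G$, and let $\mathcal Z$ be the set of products of two distinct commuting elements of $X$. By Lemma~\ref{closed}, $X$ is not closed, that is, $\mathcal Z\not\subseteq X$.
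\medskip

\emph{Step 1: two classes which often commute.}
Let $K\neq X$ be a class of involutions and $x\in X$. For every $w\in K$ the order of $wx$ is even, and $\zeta(w,x)$ takes at most $n$ values. By~\eqref{rare},
\begin{equation}\label{two}
|wx|\equiv2\pmod4\quad\text{for all but at most $nT^{-4}|K|$ elements $w\in K$,}
\end{equation}
and for such $w$ we have $w\zeta(w,x)\in X$. By the pigeonhole principle, as in~\cite{Sk}, there is an involution $b$ with $wb\in X$ for at least $|K|/(2n)$ elements $w\in K$. All these commute with $b$, so $b\notin X$. Moreover, at least $|K||b^G|/(2n)$ pairs in $K\times b^G$ have their product in $X$, and each element of $X$ arises at most $n$ times. Hence $|K|\leq2n^2|X|/\mu<|X|$.

Choose a conjugacy class $A\subseteq\mathcal Z$ of least size. By the last inequality, $A\neq X$. Let $B=b^G\neq X$ be the class obtained for $K=A$, and for $a\in A$ put
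\[ N(a)=\{b\in B: ab\in X\}\subseteq C_G(a). \]
Each $b\in B$ lies in $N(a)$ for at least $|A|/(2n)$ elements $a$, and $|N(a)|\geq|B|/(2n)$ for all $a$. By averaging, for every $D\subseteq B$,
\begin{equation}\label{avg}
|D\cap N(a)|\geq|D|/(4n)\quad\text{for at least $|A|/(4n)$ elements $a\in A$.}
\end{equation}

\emph{Step 2: a four-group.}
Take $z=st\in A$, where $s\in X$ commutes with $t$. By~\eqref{two}, at least $|B|/(4n)$ elements $b\in N(z)$ satisfy $|bs|\equiv|bt|\equiv2\pmod4$. Among them there is a set $D_0$ of size at least $|B|/(4n^2)$ on which $\zeta(b,t)$ takes a constant value $v$.

Let $b\in D_0$. Since $bs=(bt)z$ and $z$ commutes with $bt$, taking $2$-parts shows that $\zeta(b,s)=vz$. Thus $V=\langle v,z\rangle$ is a four-group centralizing $D_0$, and $bv$, $bvz$, $bz$ all lie in $X$. Multiplying them in pairs, we get $V\setminus\{1\}\subseteq\mathcal Z$.
\medskip

\emph{Step 3: exceptional pairs.}
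For $a\in A$, let $E(a)$ be the set of involutions in $C_G(a)$ which commute with at least $n|B|/T$ elements of $N(a)$. For each $b\in N(a)$, at most $n$ involutions commute with both $a$ and $b$. Hence $|E(a)|\leq T$. Since $E(a^g)=E(a)^g$, a given involution lies in $E(a)$ for at most $T|A|/\mu$ elements~$a$.

Call a pair $(w,a)\in\mathcal Z\times A$ \emph{exceptional} if there is $u\in E(a)$ such that
\[ \text{(i)}\ \ wu\in w^G,\qquad\text{or}\qquad\text{(ii)}\ \ wu\in A\ \text{ and }\ u\in E(wu). \]
Let $K\subseteq\mathcal Z$ be a conjugacy class. By~\eqref{rare}, at most $T^{-3}|K||A|$ pairs in $K\times A$ satisfy (i). Choosing first $wu$, then $u$, and then $a$, we see that at most $T^2|A|^2/\mu$ pairs satisfy (ii). Now $|A|\leq|K|$ by the choice of $A$. It follows that each $w\in\mathcal Z$ forms an exceptional pair with at most $2T^{-3}|A|$ elements $a$.
\medskip

\emph{Step 4: a large closed class.}
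We construct $a_1,\dots,a_k\in A$ such that, with
\[ L_i=\langle V,a_1,\dots,a_i\rangle,\qquad Y_i=z^{L_i},\qquad D_i=D_0\cap N(a_1)\cap\dots\cap N(a_i), \]
we have
\[ |D_i|\geq(4n)^{-i-2}|B|\quad\text{and}\quad2^i\leq|Y_i|\leq2^{100\ell^4}. \]
This holds for $i=0$, and for $i=k$ it is the desired contradiction.

Given $a_1,\dots,a_{i-1}$, choose $a_i\in A\setminus Y_{i-1}$ so that $|D_i|\geq|D_{i-1}|/(4n)$ and no pair $(w,a_i)$ with
\[ w\in\Sigma:=Y_{i-1}\cup(\mathcal Z\cap E(z)) \]
is exceptional. This is possible by~\eqref{avg}, because $|\Sigma|\leq2T$ and $T/\mu+4T^{-2}<1/(4n)$.

The group $L_i$ centralizes $D_i$, and $|D_i|\geq n|B|/T$. If $a$ is conjugate in $L_i$ to $z$ or to $a_i$, then $D_i\subseteq N(a)$, and therefore
\begin{equation}\label{inside}
I_{L_i}(a)\subseteq E(a)\quad\text{and}\quad|I_{L_i}(a)|\leq n.
\end{equation}
We claim that $|wa_i|$ is odd for every $w\in\Sigma\cap L_i$. Otherwise $u=\zeta(w,a_i)$ lies in $E(a_i)$ by~\eqref{inside}, and $wu$ is conjugate in $L_i$ to $w$ or to $a_i$. In the second case $u\in E(wu)$ by~\eqref{inside}. Either way $(w,a_i)$ is exceptional, which proves the claim. As $z\in\Sigma$, the class $Y_i$ contains $a_i$ and all of $\Sigma\cap L_i$. In particular, by~\eqref{inside},
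\[ \mathcal Z\cap I_{L_i}(z)\subseteq Y_i. \]

Thus $V\setminus\{1\}\subseteq Y_i$. Further, if $y\in Y_i\setminus\{z\}$ commutes with $z$ and $b\in D_i$, then $yz=(yb)(zb)\in\mathcal Z$, so $yz\in Y_i$. Hence $Y_i$ is closed, and $|Y_i|\leq2^{100\ell^4}$ by~\eqref{inside} and Lemma~\ref{closed}.

Finally, suppose that $w$ and $w^{a_i}$ both lie in $Y_{i-1}$. Since $|wa_i|$ is odd, $a_i$ is conjugate to $w$ in $\langle w,w^{a_i}\rangle\leq L_{i-1}$, contrary to $a_i\notin Y_{i-1}$. So $Y_{i-1}$ and $Y_{i-1}^{a_i}$ are disjoint subsets of $Y_i$, and $|Y_i|\geq2^i$.
\end{proof}

We can now prove the theorem for a \emph{finite} simple group $G$, which we may take to be nonabelian. Let $t$ be the given involution. By the $Z^*$-theorem~\cite{Gl}, an involution commuting with none of its other conjugates is central modulo $O(G)$. So Proposition~\ref{small} applies, and some $g\neq1$ has at most $2^{4400\ell^5}$ conjugates. The following result of Flavell, Guest and Guralnick is proved without CFSG.

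\begin{proposition}[{\cite[Section~3]{FGG}}]
If every seven elements of a conjugacy class of a finite group generate a solvable subgroup, then so does the whole class.
\end{proposition}

Hence seven conjugates of $g$ generate a nonsolvable subgroup, which contains an involution $u$ by~\cite{FT}. Put $m=|u^G|$. Then $m\leq|g^G|^7$, so $\log m=O(\ell^5)$. By~\eqref{rank} and Lemma~\ref{gen}, $G$ is generated by $d\leq7\ell^2\log_2(2m)$ conjugates of $u$. Since $Z(G)=1$, we obtain $|G|\leq m^d=\exp(O(\ell^{12}))$.
\medskip

For the passage to locally finite groups we follow~\cite{Sk}. Denote the bound just obtained by $f(n)$, and suppose that $G$ is infinite. Take a finite subgroup $K$ containing $I_G(t)$ with $|K|>f(n)$. By the existence of Kegel covers~\cite[Chapter~4]{KW}, some finite subgroup $H\geq K$ has a maximal normal subgroup $N$ with $N\cap K=1$. Then $t$ centralizes no involution of $N$. A group of even order has an odd number of involutions, so $|N|$ is odd. By coprime action $C_{H/N}(tN)=C_H(t)N/N$, and each involution of this group lifts to an element of $I_H(t)$. The finite case gives $|K|\leq|H/N|\leq f(n)$, a contradiction. \qed

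\section*{Proof of Theorem~\ref{sharp}}

Let $t$ be the given involution. The group $G$ is finite, and we may ignore finitely many groups. So by CFSG, $G$ is alternating or of Lie type.

Let $G=A_m$, and let $t$ have $k$ transpositions and $f$ fixed points. Then $C_G(t)$ contains $S_k\times A_f$, and $k+f\geq m/2$. The equation $x^2=1$ has at least $j^{j/2}2^{-O(j)}$ solutions in $A_j$. Hence
\[ n+1\geq k^{k/2}f^{f/2}2^{-O(m)}\geq m^{m/4}2^{-O(m)}=|G|^{1/4-o(1)}. \]

If $q$ is even and $G$ is $\mathrm{Sz}(q)$ or $\mathrm{PSU}_3(q)$, then $|I_G(t)|=q-1$. The orders of these groups are $q^2(q^2+1)(q-1)$ and $q^3(q^3+1)(q^2-1)/\gcd(3,q+1)$. So (a), including the statement on equality, holds for these two families, and we exclude them from now on.

Write $G=O^{p'}(\mathbf G^F)$, where $\mathbf G$ is a simple adjoint algebraic group of rank $r$ in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $q$ be the field parameter, normalized so that Ree groups are defined over the field of order $q^2$. By the order formulas, every connected $F$-stable subgroup $\mathbf H$ satisfies $2^{-O(r)}\leq|\mathbf H^F|/q^{\dim\mathbf H}\leq2^{O(r)}$. We shall prove that
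\begin{equation}\label{goal}
n\geq2^{-O(r)}q^e\quad\text{with}\quad e\geq\tfrac14\dim\mathbf G,
\end{equation}
except that for $\mathrm{PSU}_m(q)$ with $q$ even and $7\leq m\equiv3\pmod4$ we only get $e\geq\frac14\dim\mathbf G-1\geq\frac{11}{48}\dim\mathbf G$. As $2^{O(r)}=|G|^{o(1)}$, this gives (b). It also gives $|G|=O(n^5)$ for all these groups, and hence (a).

We take the classes and centralizers of involutions from~\cite[Section~4.5]{GLS} for odd $p$ and from~\cite{AS} for $p=2$. Let $\nu$ be the number of positive roots and $w_0$ the longest element of the Weyl group. Let $r_0\geq r/2$ be the number of orbits of $-w_0$ on the simple roots, and put $\mathbf C=C_{\mathbf G}(t)^\circ$. By these lists, a class of involutions has dimension at most $\nu+r_0$. Since $\dim\mathbf G=2\nu+r$, it follows that
\begin{equation}\label{dim}
\tfrac12(\dim\mathbf C-r)+r_0\geq\tfrac12(\nu+r_0)\geq\tfrac14\dim\mathbf G.
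\end{equation}

\emph{Odd characteristic.}
The fixed point subgroup of an involutory automorphism of a connected reductive group of rank $r$ has at most $2^r$ components, by a result of Vust; see~\cite[Section~2.2]{L}. So for $y\in I_G(t)$ we have $n\geq|y^{\mathbf C^F}|\geq2^{-O(r)}q^e$, where $e=\dim y^{\mathbf C}$. It remains to find $y$ with $e\geq\frac14\dim\mathbf G$.

Suppose that $w_0=-1$, and let $\mathbf T$ be an $F$-stable maximal torus containing~$t$. The elements inverting $\mathbf T$ form an $F$-stable coset of $\mathbf T$, and they are involutions because $\mathbf G$ is adjoint. By Lang's theorem and the equality $\mathbf G^F=G\mathbf T^F$, this coset contains some $y\in G$. Then $y$ commutes with $t$, inverts $\mathbf T$ and interchanges opposite root subgroups of $\mathbf C$. So $e=\frac12(\dim\mathbf C-r)+r$, and~\eqref{dim} applies. Three types remain.

Let $G$ be linear or unitary of degree $m\geq3$, so that $\dim\mathbf G=m^2-1$. Let a lift of $t$ have eigenspaces of dimensions $a$ and $b$.
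\begin{itemize}
\item If $a=b$, then $t$ is conjugate in $\mathbf G^F$ into $\mathrm{PGL}_2(q)\otimes1$. Take an involution $y\neq t$ of $\mathrm{PSL}_2(q)\otimes1$ commuting with $t$. It interchanges the eigenspaces, so $e=m^2/4$.
\item If $a\neq b$ and both are even, let $y$ preserve the eigenspaces and be block diagonal, with blocks of order $4$ from $\mathrm{SL}_2(q)\simeq\mathrm{SU}_2(q)$. Then $e=(a^2+b^2)/2\geq m^2/4$.
\item Otherwise let $y$ have eigenvalues $\pm1$, with multiplicities differing by at most one on each eigenspace of $t$. As $a$ or $b$ is odd, we can make the determinant~$1$. Then $e=\lfloor a^2/2\rfloor+\lfloor b^2/2\rfloor\geq(m^2-1)/4$, because $a\neq b$.
\end{itemize}

Let $G=\mathrm P\Omega^\pm_{2m}(q)$ with $m$ odd, and lift $t$ to $\hat t\in\Omega^\pm_{2m}(q)$. If $\hat t^2=-1$, its centralizer contains $\mathrm{SL}_m(q)$ or $\mathrm{SU}_m(q)$. An involution $y$ of this subgroup with eigenspaces of dimensions $(m\pm1)/2$ gives $e=(m^2-1)/2$. If $\hat t^2=1$, its eigenspaces have dimensions $a\equiv0$ and $b\equiv2\pmod4$. Choose nondegenerate subspaces of dimensions $a/2$ and $b/2-1$ in them whose sum has square discriminant. Let $y$ act as $-1$ on this sum and trivially on its orthogonal complement. Then $y\in G$ and $e=(a^2+b^2)/4-1\geq(m^2-1)/2$. In both cases $4e\geq2m^2-m=\dim\mathbf G$.

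In type $E_6$, the centralizer of $t$ contains a central product of type $A_1A_5$ or a group $\mathrm{Spin}^\pm_{10}(q)$. In the first case let $y$ be a product of elements with square $-1$ from the two factors, so that $e=2+18$. In the second let $y$ be a lift of an involution of $\Omega^\pm_{10}(q)$ with a $4$-dimensional $(-1)$-eigenspace, so that $e=24$. Both values exceed $78/4$.
\medskip

\emph{Characteristic two.}
Let $G$ be $\mathrm{PSL}_m(q)$, $\mathrm{PSU}_{2m}(q)$ or $\mathrm{Sp}_{2m}(q)$. As observed in~\cite{GR3}, $t$ lies in an elementary abelian unipotent radical of a parabolic subgroup. Its order is $q^{\lfloor m^2/4\rfloor}$, $q^{m^2}$ or $q^{m(m+1)/2}$ respectively, and~\eqref{goal} follows.

For the other groups we use the following construction. The elements $n_\alpha(1)$ generate a copy of the Weyl group, and it permutes the root elements $x_\alpha(c)$ without changing $c$. Let $J$ be a proper subset of the simple roots, invariant under $F$ and $-w_0$. Let $\mathbf P=\mathbf Q\mathbf L$ and $\mathbf P^-=\mathbf Q^-\mathbf L$ be the corresponding opposite parabolic subgroups, and let $w_J$ be the longest element of the Weyl group of $\mathbf L$. Then $y=w_0w_J$ is an $F$-fixed involution interchanging $\mathbf Q$ and $\mathbf Q^-$.

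Suppose that $t\in\mathbf L$ commutes with $y$, and that $y$ inverts a connected $F$-stable subgroup $\mathbf R\leq C_{\mathbf L}(t)$. The elements $(yh)^u$, for $h\in\mathbf R^F$ and $u\in C_{\mathbf Q}(t)^F$, are involutions commuting with $t$. They lie in $G$ because $|\mathbf G^F:G|$ is odd. They are distinct because $(yh)^u$ conjugates $\mathbf P$ to $(\mathbf P^-)^u$, which determines $u$. Unique factorization in the open set $\mathbf Q^-\mathbf L\mathbf Q$ gives $\dim\mathbf C=2\dim C_{\mathbf Q}(t)+\dim C_{\mathbf L}(t)$. Therefore $n\geq2^{-O(r)}q^e$, where
\begin{equation}\label{even}
e=\tfrac12\bigl(\dim\mathbf C-\dim C_{\mathbf L}(t)\bigr)+\dim\mathbf R.
\end{equation}

Apart from two cases treated below, $t$ is conjugate to $t_J=\prod_{\alpha\in J}x_\alpha(1)$ for an invariant set $J$ of pairwise orthogonal simple roots; cf.~\cite{GR2}. In Bourbaki's numbering these sets are as follows.
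\begin{itemize}
\item For the classes $a_{2j}$ and $c_{2j}$ of $\Omega^\pm_{2m}(q)$ take $\{1,3,\dots,2j-1\}$ and $\{1,3,\dots,2j-3\}\cup\{m-1,m\}$. The class $a_m$ occurs only in plus type, and splits into two classes interchanged by a graph automorphism.
\item For an involution of $\mathrm{PSU}_{2k+1}(q)$ with an even number $j$ of nontrivial Jordan blocks, take $\{1,3,\dots,j-1\}$ together with its mirror image.
\item For ${}^3D_4$ take $\{2\}$ and $\{1,3,4\}$. In type $E_6$ take $\{4\}$, $\{1,6\}$ and $\{1,4,6\}$. In type $F_4$ take the nonempty $F$-invariant subsets of $\{1,4\}$.
\item In types $G_2$, $E_7$ and $E_8$ every class has such a representative, and invariance is automatic.
\end{itemize}
The element $t_J$ commutes with $y$ and is regular in $\mathbf L$, so $\dim C_{\mathbf L}(t_J)=r$. Let $\mathbf R$ be the product of the largest subtorus of $Z(\mathbf L)$ inverted by $y$ and the centralizer of $y$ in the product of the root subgroups occurring in $t_J$. Their dimensions are the numbers of orbits of $-w_0$ on the simple roots outside and inside $J$. So $\dim\mathbf R=r_0$, and~\eqref{goal} follows from~\eqref{dim} and~\eqref{even}.

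The first remaining case is the class of $F_4$ or ${}^2F_4$ with $\dim\mathbf C=30$. It meets the Levi subgroup $\mathbf L$ of type $B_2$, where $\dim C_{\mathbf L}(t)=6$. Here $y$ centralizes $[\mathbf L,\mathbf L]$ and inverts $\mathbf R=Z(\mathbf L)^\circ$, so $e=14>52/4$.

In the second case $G=\mathrm{PSU}_{2k+1}(q)$ with $k\geq2$, and $t$ has an odd number $j\leq k$ of nontrivial Jordan blocks. Let $J_0$ be the set chosen above for $j-1$ blocks. Take $J=J_0\cup\{k,k+1\}$ and $t=t_{J_0}x_{\alpha_k+\alpha_{k+1}}(1)$. Then $y$ commutes with $t$, and $\dim C_{\mathbf L}(t)=2k+2$. The subgroup $\mathbf R$, defined as for $t_J$, has dimension $k$. Thus
\[ e=\tfrac12\dim\mathbf C-1=2k^2+2k-j(2k+1-j)-1. \]
If $j<k$, this exceeds $k^2+k=\frac14\dim\mathbf G$. If $j=k$, then $2k+1\equiv3\pmod4$ and $e=\frac14\dim\mathbf G-1$, which is the exception allowed in~\eqref{goal}. \qed

\end{document}
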